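\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rmi}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\title[Higher eigenvalues of Dirac operators]{Sharp upper bounds for the higher eigenvalues of Dirac operators in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirac operator with infinite mass boundary conditions. In the massless case we show that, for every $k$, the disk maximizes the product of the first $k$ positive eigenvalues among simply connected planar domains of given conformal radius. This extends the Szeg\"o type inequality of Antunes, Benguria, Lotoreichik and Ourmi\`eres-Bonafos to the whole spectrum, with a smaller geometric factor. For planar domains of any topology and for any real mass, the disk maximizes each of the first two eigenvalues at given inradius. For every $k\geq4$, the same statement about the $k$-th eigenvalue fails for some mass. For the first eigenvalue, it holds in all dimensions.
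\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivations and state of the art}
The energy levels of a graphene quantum dot are modelled by the eigenvalues of a Dirac operator with infinite mass boundary conditions. Unlike Dirichlet eigenvalues, they cannot be bounded by extending test functions by zero, so even the comparison of a domain with an inscribed disk is a genuine question.

Throughout, a \emph{domain} is a bounded connected open set with $C^\infty$ boundary. Its outward unit normal is $\nu$ and its inradius is $r_i$. We write $B_R$ for the ball of radius $R$ centered at $0$ and $\D$ for the unit disk. For a domain $\Omega\subset\R^2$ and $m\in\R$, let
\begin{gather*}
D_m^\Omega:=\begin{pmatrix}m&-2\rmi\partial_z\\-2\rmi\partial_{\bar z}&-m\end{pmatrix},\\
\dom(D_m^\Omega):=\{u\in H^1(\Omega,\C^2):u_2=\rmi(\nu_1+\rmi\nu_2)u_1\text{ on }\partial\Omega\}.
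\end{gather*}
This operator is self-adjoint with compact resolvent \cite{BFSV}, and it anticommutes with the charge conjugation $(u_1,u_2)\mapsto(\overline{u_2},\overline{u_1})$. Its eigenvalues, repeated according to multiplicity, are denoted
\begin{equation}\label{eqn:enum}
\cdots\leq-E_2(\Omega,m)\leq-E_1(\Omega,m)\leq E_1(\Omega,m)\leq E_2(\Omega,m)\leq\cdots,
\end{equation}
and we set $E_k(\Omega):=E_k(\Omega,0)$.

After a first sharp upper bound in \cite{LOB}, Antunes, Benguria, Lotoreichik and Ourmi\`eres-Bonafos proved in \cite[Thm.~3]{ABLO} that a simply connected domain satisfies
\begin{equation}\label{eqn:ABLO}
E_1(\Omega)\leq\frac{|\partial\Omega|}{\pi r_i^2+|\Omega|}E_1(\D).
\end{equation}
Since then, Duran \cite{Dur} has derived bounds from the $\bar\partial$-Robin Laplacian, and Duran, Mas and Sanz-Perela \cite{DMS} have obtained a Payne--Weinberger inequality for $m\geq0$. In the opposite direction, Ammari and Qiu \cite{AQ} have proved the Faber--Krahn inequality conjectured in \cite{ABLO}. These results concern $E_1$ only. Higher eigenvalues are investigated numerically in \cite{ABK}.

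Our first main result covers the whole spectrum. The \emph{conformal radius} $\varrho$ of a simply connected domain is the largest value of $|f'(0)|$ among conformal maps $f$ of $\D$ onto $\Omega$.

\begin{thm}\label{thm:prod}
Let $\Omega\subset\R^2$ be a simply connected domain. For every $k\geq1$ there holds
\[
\prod_{j=1}^kE_j(\Omega)\leq\frac1{\varrho^k}\prod_{j=1}^kE_j(\D),
\]
with equality if and only if $\Omega$ is a disk.
\end{thm}

The Schwarz lemma and Bonnesen's inequality $r_i|\partial\Omega|\geq\pi r_i^2+|\Omega|$ (see \cite[Thm.~2]{Oss}) give
\[
\frac1\varrho\leq\frac1{r_i}\leq\frac{|\partial\Omega|}{\pi r_i^2+|\Omega|}.
\]
Hence \eqref{eqn:ABLO} holds with $E_1$ replaced on both sides by the geometric mean of $E_1,\dots,E_k$, for every $k$. The gain in the geometric factor is unbounded, since small wiggles of the boundary can make the perimeter arbitrarily large.

\begin{rem}
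Theorem \ref{thm:prod} is a weak majorization of the numbers $-\log E_j$. It therefore implies $\sum_{j\leq k}E_j(\Omega)^{-p}\geq\varrho^p\sum_{j\leq k}E_j(\D)^{-p}$ for all $k$ and all $p>0$. These are Dirac counterparts of the inequalities of P\'olya--Schiffer \cite{PS} and Laugesen--Morpurgo \cite{LM} for the Dirichlet Laplacian.
\end{rem}

One would like to bound each eigenvalue separately, with no assumption on the topology or on the mass. The next two theorems decide this question for every index except $k=3$.

\begin{thm}\label{thm:two}
Let $\Omega\subset\R^2$ be a domain, $m\in\R$ and $1\leq k\leq\max(2,-mr_i)$. There holds
\begin{equation}\label{eqn:indiv}
E_k(\Omega,m)\leq E_k(B_{r_i},m),
\end{equation}
with equality if and only if $\Omega$ is a disk.
\end{thm}

\begin{thm}\label{thm:false}
For every $k\geq4$ there exist $m\in\R$ and a convex domain $\Omega\subset\R^2$ for which \eqref{eqn:indiv} is false.
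\end{thm}

The method behind Theorem \ref{thm:two} also works in dimension $d\geq2$. Let $\alpha_1,\dots,\alpha_d,\beta$ be anticommuting Hermitian unitary matrices. The MIT bag operator
\begin{equation}\label{eqn:MIT}
-\rmi\alpha\cdot\nabla+m\beta,\qquad\{\psi\in H^1:-\rmi\beta(\alpha\cdot\nu)\psi=\psi\text{ on }\partial\Omega\},
\end{equation}
is self-adjoint with compact resolvent \cite{MOBP}, and the Pauli matrices give back $D_m^\Omega$. Let $E_1(\Omega,m)$ be the smallest modulus of its eigenvalues.

\begin{thm}\label{thm:dim}
Let $\Omega\subset\R^d$ be a domain and $m\in\R$. There holds
\[
E_1(\Omega,m)\leq E_1(B_{r_i},m)\quad\text{and}\quad E_1(\Omega)\leq\frac{|\partial\Omega|}{(d-1)|B_{r_i}|+|\Omega|}E_1(B_1).
\]
Each inequality is an equality if and only if $\Omega$ is a ball.
\end{thm}

In particular, \eqref{eqn:ABLO} remains true for domains with holes.

Let us comment on the proofs. Theorem \ref{thm:prod} combines the conformal transplantation used in \cite{LOB} with the three lines argument of Stein interpolation \cite{St}. Theorems \ref{thm:two} and \ref{thm:dim} rest on the idea of Vafa and Witten \cite{VW} that an index forces small Dirac eigenvalues. Baum \cite{Baum} implemented it with maps to the sphere. Herzlich \cite{Her} and B\"ar \cite{Bar} obtained sharp bounds on closed manifolds, and Shi \cite{Shi} treated chirality boundary conditions. We prove a variant which includes the mass and counts several eigenvalues (Proposition \ref{prop:top}), computing the index by Witten's localization \cite{Wit}. We apply it to hemisphere-valued maps built from the eigenfunctions of the ball. A sphere-valued map built from the ground state also drives the lower bound in \cite{AQ}.

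Finally, let us say what is not proved here. We do not decide \eqref{eqn:indiv} for $k=3$ when $mr_i>-3$, nor for any $k\geq3$ when $m=0$. We also do not know whether the product inequality, with $r_i$ in place of $\varrho$, survives in the presence of holes or of a mass.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the algebraic setting and describes the spectrum of a ball. Theorem \ref{thm:prod} is proved in Section \ref{sec:prod}. Section \ref{sec:top} contains the topological bound, from which Theorems \ref{thm:two} and \ref{thm:dim} are deduced in Section \ref{sec:inradius}. Theorem \ref{thm:false} is proved in Section \ref{sec:false}.

\section{Preliminaries}\label{sec:prelim}
\subsection{A convenient choice of matrices}
Every family $\alpha_1,\dots,\alpha_d,\beta$ is a direct sum of irreducible ones. These are unique up to unitary equivalence and a global change of sign, which turns \eqref{eqn:MIT} into its opposite. Thus $E_1$ does not depend on the family.

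Let $\cC$ be the complex Clifford algebra with generators satisfying $e_je_l+e_le_j=2\delta_{jl}$ and with orthonormal basis $(e_I)_{I\subset\{1,\dots,d\}}$. Vectors of $\R^d$ are viewed as elements of $\cC$. We choose
\[
\beta e_I:=(-1)^{|I|}e_I,\qquad\alpha_j\psi:=\rmi\beta(e_j\psi),\qquad\rho_j\psi:=\psi e_j.
\]
The $2d+1$ matrices $\alpha_j,\rho_j,\beta$ are Hermitian, unitary and pairwise anticommuting. The matrix $s_j:=-\rmi\alpha_j\rho_j$ multiplies $e_I$ by $1$ if $j\notin I$ and by $-1$ if $j\in I$. We denote by $D$ the operator \eqref{eqn:MIT} with $m=0$ in $L^2(\Omega,\cC)$. It acts as $\beta\sum_je_j\partial_j$, with the boundary condition $\nu\psi=\psi$, and each $\rho_j$ preserves $\dom(D)$.

For $\Theta=(a,b)\in\R\times\R^d$, set $\Gamma_\Theta:=a\beta+b\cdot\rho$. This matrix anticommutes with the $\alpha_j$, and $\Gamma_\Theta\Gamma_{\Theta'}+\Gamma_{\Theta'}\Gamma_\Theta=2\,\Theta\cdot\Theta'$. If $\Theta$ is a Lipschitz map, $|d\Theta|_1$ stands for the sum of the singular values of its differential.

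\begin{lem}\label{lem:ipp}
Let $\Theta=(a,b)$ be Lipschitz on $\overline\Omega$ and $M_\Theta:=-\rmi\sum_j\alpha_j\Gamma_{\partial_j\Theta}$. Then $M_\Theta$ is Hermitian, $|M_\Theta|\leq|d\Theta|_1$ and, for $\psi\in\dom(D)$,
\[
2\re\langle D\psi,\Gamma_\Theta\psi\rangle=\langle M_\Theta\psi,\psi\rangle+\int_{\partial\Omega}a|\psi|^2ds.
\]
In particular, if $a\geq0$ on $\partial\Omega$ and $t\geq0$,
\begin{equation}\label{eqn:coer}
\|(D+t\Gamma_\Theta)\psi\|^2\geq\int_\Omega\big(t^2|\Theta|^2-t|d\Theta|_1\big)|\psi|^2dx.
\end{equation}
\end{lem}
\begin{proof}
A singular value decomposition of $d\Theta$ writes $M_\Theta$ as a combination of Hermitian unitary matrices whose coefficients are the singular values. Next, integrate by parts and use $-\rmi\alpha\cdot\nabla(\Gamma_\Theta\psi)=M_\Theta\psi-\Gamma_\Theta D\psi$. The boundary integrand is
\[
\re\langle-\rmi(\alpha\cdot\nu)\psi,\Gamma_\Theta\psi\rangle=\re\langle\beta\psi,\Gamma_\Theta\psi\rangle=a|\psi|^2.
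\]
Expanding the square gives \eqref{eqn:coer}.
\end{proof}

\subsection{Enumeration of the eigenvalues}
The spectrum of $D+m\beta$ is symmetric because this operator anticommutes with $\rho_1$. By \eqref{eqn:coer}, it does not contain $0$ when $m>0$.

Let $V$ range over the bounded self-adjoint operators in $L^2(\Omega,\cC)$. Locally in $V$, the eigenvalues of $D+V$ have a continuous non-decreasing enumeration by $\Z$, unique up to a shift. As the set of all $V$ is convex, there is a unique global one, denoted $(\lambda_j(V))_{j\in\Z}$, such that $\lambda_0(\beta)<0<\lambda_1(\beta)$.

\begin{lem}\label{lem:enum}
The following properties hold.
\begin{enumerate}
\item If $V\leq V'$ then $\lambda_j(V)\leq\lambda_j(V')$. For $c\in\R$, $\lambda_j(V+c)=\lambda_j(V)+c$.
\item If $W\geq0$ is a bounded function which is positive on a non-empty open set, then $\lambda_j(m\beta)<\lambda_j(m\beta+W)$.
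\item $\lambda_1(m\beta)=E_1(\Omega,m)$. If $d=2$, then $\lambda_{2k-1}(m\beta)=E_k(\Omega,m)$ for all $k\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
Along the segment from $V$ to $V'$ the eigenvalues form analytic branches. Their derivatives are the eigenvalues of the compression of $V'-V$ to the eigenspaces (see \cite[Chap.~VII]{Kat}). This gives (1). It also gives (2), because the eigenfunctions of $D+m\beta$ solve a Helmholtz equation and so cannot vanish on an open set.

By symmetry of the spectrum and continuity in $m$, we have $\lambda_{1-j}(m\beta)=-\lambda_j(m\beta)$. The same argument with charge conjugation shows that $\dim\ker D_m^\Omega$ is even, as is implicit in \eqref{eqn:enum}. For $d=2$, the operator $D+m\beta$ is a sum of two copies of $\pm D_m^\Omega$, and (3) follows.
\end{proof}

\subsection{The spectrum of a ball}
Fix $R>0$ and $m\in\R$. For $\kappa\geq1$ and $E\in\R$, let $(F,G)$ be the regular solution of
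\begin{equation}\label{eqn:FG}
F'=-(E+m)G,\qquad G'+\frac\kappa rG=(E-m)F,\qquad F(0)=1,\quad G(0)=0.
\end{equation}
Then $F''+\frac\kappa rF'+(E^2-m^2)F=0$. If $j_\mu$ is the first positive zero of the Bessel function $J_\mu$, it follows that
\begin{equation}\label{eqn:zero}
F\text{ vanishes somewhere in }(0,R]\iff R^2(E^2-m^2)\geq j_{(\kappa-1)/2}^2.
\end{equation}
Define a continuous angle $\theta$ by $F+\rmi G=|F+\rmi G|e^{\rmi\theta/2}$ and $\theta(0)=0$. It satisfies
\begin{equation}\label{eqn:prufer}
\frac12\Big(\theta'+\frac\kappa r\sin\theta\Big)+m\cos\theta=E,\qquad\theta'(0)=\frac{2(E-m)}{\kappa+1}.
\end{equation}

\begin{lem}\label{lem:profile}
The number $\theta(R)$ is strictly increasing in $E$ and equals $\pi/2$ for exactly one energy $E=\cE_\kappa$. At this energy, $\theta'>0$ on $[0,R]$. Moreover, $\cE_\kappa>\kappa/(2R)$ and $\cE_\kappa$ is strictly increasing in $\kappa$.
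\end{lem}
\begin{proof}
The function $y:=\partial_E\theta$ is positive for small $r>0$, and $y'=2$ wherever $y=0$. Hence $y>0$ on $(0,R]$. By \eqref{eqn:prufer}, the levels $\pm\pi$ can only be crossed in the direction given by the sign of $E+m$, and they are not reached if $E+m=0$. We have $\theta\equiv0$ for $E=m$, while $\theta(R)>\pi$ for large $E$ by \eqref{eqn:zero}. Thus $\cE_\kappa$ exists, $\cE_\kappa>m$, and at this energy $0<\theta<\pi$ on $(0,R]$.

Now $\theta'(0)>0$, and at a first zero of $\theta'$ we would get $\theta''=\kappa r^{-2}\sin\theta>0$, which is impossible. Hence $\theta'>0$ and $2\cE_\kappa=\theta'(R)+\kappa/R>\kappa/R$.

Finally, at the energy $\cE_\kappa$, the angle associated with $\kappa'<\kappa$ starts with a larger slope than $\theta$. It stays above $\theta$, since it would have a larger slope at any contact point. Thus $\cE_{\kappa'}<\cE_\kappa$.
\end{proof}

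We now separate variables in $B_R$, writing $r=|x|$ and $\hat x=x/r$. Let $P$ range over the homogeneous $\cC$-valued polynomials of degree $\ell\geq0$ with $\sum_je_j\partial_jP=0$ and $\beta P=\pm P$. The functions $P$ and $\hat xP$ span a dense subspace of $L^2$ on the sphere \cite{DSS}. The eigenfunctions of $D+m\beta$ are therefore spanned by the functions $(F+G\hat x)P$, where
\begin{equation}\label{eqn:sec}
\kappa=d-1+2\ell,\qquad F(R)=G(R),
\end{equation}
and the eigenvalue is $\pm E$. When $d=2$, each solution $(\ell,E)$ of \eqref{eqn:sec} contributes $|E|$ exactly once to the sequence $(E_k(B_R,m))_{k\geq1}$.

The planar eigenfunctions can also be written explicitly. For $E>|m|$ and $\xi:=\sqrt{E^2-m^2}$, those of $D_m^\D$ are spanned by
\begin{equation}\label{eqn:bessel}
\begin{pmatrix}J_\ell(\xi r)e^{\rmi\ell\phi}\\ \frac{\rmi\xi}{E+m}J_{\ell+1}(\xi r)e^{\rmi(\ell+1)\phi}\end{pmatrix},\quad\text{with }\ell\in\Z\text{ and }\xi J_{\ell+1}(\xi)=(E+m)J_\ell(\xi).
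\end{equation}
We call $\ell$ the \emph{sector}. Negative eigenvalues are obtained by charge conjugation.

\begin{lem}\label{lem:ball}
The following properties hold.
\begin{enumerate}
\item $E_1(B_R,m)=\cE_{d-1}$.
\item Let $d=2$ and $R=1$. The terms of $(E_k(\D,m))_{k\geq1}$ with $E_k^2-m^2<j_1^2$ are the $\cE_{2\ell+1}$, $\ell\geq0$, which satisfy this inequality, and at most one further term $\cE_\star$. The latter belongs to the sector $-1$, with $\xi\in(j_0,j_1)$.
\item If $d=2$ and $k\leq\max(2,-mR)$, then $E_k(B_R,m)=\cE_{2k-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
By scaling, take $R=1$. Consider a solution of \eqref{eqn:sec}. If $F$ has no zero in $(0,1]$, then $\theta(1)=\pi/2$ and $E=\cE_\kappa$. Otherwise, \eqref{eqn:zero} gives
\[
E^2-m^2\geq j_{(\kappa-1)/2}^2\geq j_{(d-2)/2}^2>\cE_{d-1}^2-m^2.
\]
This proves (1).

For $d=2$, a solution of the second kind with $\xi<j_1$ has $\kappa=1$ and $\xi\in(j_0,j_1)$. Then $F(1)=J_0(\xi)<0$, and $G=\frac\xi{E+m}J_1(\xi r)$ has no zero in $(0,1]$. Hence $E<-|m|$ and $\theta(1)=-3\pi/2$, which happens for at most one $E$. Charge conjugation sends this solution to the sector $-1$. This proves (2).

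If $\cE_\star$ exists, then $\xi J_0(\xi)=-(\cE_\star+m)J_1(\xi)$. For $\kappa=3$ and $E=\cE_\star$, the function $F$ has no zero in $(0,1]$, and
\[
\frac{G(1)}{F(1)}=\frac{\xi J_2(\xi)}{(\cE_\star+m)J_1(\xi)}=\frac{2J_1(\xi)-\xi J_0(\xi)}{(\cE_\star+m)J_1(\xi)}=1+\frac2{\cE_\star+m}>1.
\]
Thus $\cE_3<\cE_\star$. Since $\cE_3^2-m^2<j_1^2$, we get (3) for $k=2$. If $k\leq-m$, take $\kappa=2k-1$ and $E=-m$. Then $F=1$ and $G(1)=-m/k\geq1$. So $\cE_{2k-1}\leq|m|$, whereas all solutions of the second kind have $|E|>|m|$.
\end{proof}

\section{Products of eigenvalues and the conformal radius}\label{sec:prod}
Let $f$ be a conformal map of $\D$ onto a domain $\Omega$. It is smooth up to the boundary and $w:=|f'|$ is positive on $\overline\D$. The map
\[
(u_1,u_2)\mapsto w^{1/2}\Big(\sqrt{f'}\;u_1\circ f,\ \overline{\sqrt{f'}}\;u_2\circ f\Big)
\]
is unitary from $L^2(\Omega,\C^2)$ onto $L^2(\D,\C^2)$. It respects the boundary conditions, because the normal at $f(z)$ is $zf'(z)/w(z)$. By the chain rule, it transforms $D_m^\Omega$ into
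\begin{equation}\label{eqn:conf}
w^{-1/2}D_0^\D w^{-1/2}+m\sigma_3,\qquad\sigma_3:=\operatorname{diag}(1,-1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
Let $K:=(D_0^\D)^{-1}$. For a real continuous function $a$ on $\overline\D$, set
\[
\Phi(a):=\log\big\|\Lambda^{2k}(e^aKe^a)\big\|.
\]
The norm of the exterior power is the product of the $2k$ largest singular values. Choose $f$ with $|f'(0)|=\varrho$ and let $a:=\frac12\log(w/\varrho)$. This function is harmonic and $a(0)=0$. By \eqref{eqn:conf},
\[
\Phi(a)=-2\sum_{j\leq k}\log\big(\varrho E_j(\Omega)\big),\qquad\Phi(0)=-2\sum_{j\leq k}\log E_j(\D).
\]
We have to prove that $\Phi(a)\geq\Phi(0)$, with equality only if $a=0$.

\medskip\noindent\emph{Step 1. The inequality.} Given real continuous functions $b$ and $c$, the map $\zeta\mapsto\Lambda^{2k}(e^{b+\zeta c}Ke^{b+\zeta c})$ is entire. Its norm depends only on $\re\zeta$, since $e^{\rmi tc}$ is unitary for real $t$. By the three lines theorem, $\Phi$ is convex. It is also Lipschitz for the uniform norm.

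Moreover, $\Phi$ is invariant under rotations, because $K$ commutes with the unitary maps $(u_1,u_2)\mapsto(u_1(e^{\rmi t}\cdot),e^{-\rmi t}u_2(e^{\rmi t}\cdot))$. Jensen's inequality and the mean value property yield
\[
\Phi(a)=\frac1{2\pi}\int_0^{2\pi}\Phi\big(a(e^{\rmi t}\cdot)\big)dt\geq\Phi\Big(\frac1{2\pi}\int_0^{2\pi}a(e^{\rmi t}\cdot)dt\Big)=\Phi(0).
\]

\medskip\noindent\emph{Step 2. The case of equality.} Assume that $\Phi(a)=\Phi(0)$. By convexity, $\Phi(sa)\leq\Phi(0)$ for $s\in[0,1]$. Let $(\Psi_j)_{j\geq1}$ be an orthonormal basis of eigenfunctions of $D_0^\D$ with separated variables, ordered by the modulus of the eigenvalue. We take the first component of $\Psi_1$ proportional to $J_0(E_1(\D)r)$. Set
\[
\mathbf K:=\Lambda^{2k}K,\qquad\Psi:=\Psi_1\wedge\dots\wedge\Psi_{2k}.
\]
Then $\mathbf K\Psi=\mu\Psi$ with $|\mu|=\|\mathbf K\|$.

Define the bounded self-adjoint operator $A$ by $e^{sA}=\Lambda^{2k}e^{sa}$. Since each $|\Psi_j|$ is radial, $\langle A\Psi,\Psi\rangle=0$. The vector $y_s:=e^{-sA}(\Psi+sA\Psi)$ satisfies
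\[
\|y_s\|^2=1-s^2\|A\Psi\|^2+O(s^3),\qquad\langle e^{sA}\mathbf Ke^{sA}y_s,y_s\rangle=\mu+s^2\langle\mathbf KA\Psi,A\Psi\rangle.
\]
As $\|e^{sA}\mathbf Ke^{sA}\|\leq|\mu|$, we obtain $\langle(1+\mathbf K/\mu)A\Psi,A\Psi\rangle\leq0$. Hence $\mathbf KA\Psi=-\mu A\Psi$.

The operator $\mathbf K$ is compact, so $A\Psi$ is a finite combination of wedge products of the $\Psi_j$. For $l>2k$, the coefficient of $\Psi_l\wedge\Psi_2\wedge\dots\wedge\Psi_{2k}$ in $A\Psi$ is $\langle a\Psi_1,\Psi_l\rangle$. Consequently, $a\Psi_1$ is a finite combination of the $\Psi_l$.

If $a\neq0$, its Fourier series contains a non-zero multiple of $r^pe^{\rmi p\phi}$ for some $p\geq1$. Then $r^pJ_0(E_1(\D)r)$ is a finite combination of functions $J_p(cr)$, $c\in\R$, on $(0,1)$, and by analyticity on $(0,\infty)$. This is absurd, because the former function is unbounded and the latter are bounded. Hence $a=0$, $f'$ is constant and $\Omega$ is a disk. The converse follows by scaling.
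\end{proof}

\section{A topological upper bound}\label{sec:top}
In this section, $X:\overline\Omega\to\R^d$ is a smooth vector field with exactly $N\geq1$ zeros $p_1,\dots,p_N$. We assume that they lie in $\Omega$ and that $X(x)=x-p_l$ near $p_l$. We also fix a Lipschitz map $\Theta=(a,b):\overline\Omega\to\R\times\R^d$ such that
\begin{equation}\label{eqn:hyp}
|\Theta|=1\text{ and }a\geq0\text{ in }\Omega,\qquad\Theta=(0,X/|X|)\text{ on }\partial\Omega.
\end{equation}

\begin{prop}\label{prop:top}
Let $m,E\in\R$ be such that $W:=E-\frac12|d\Theta|_1-ma\geq0$ almost everywhere. Then $\lambda_N(m\beta+W)\leq E$.
\end{prop}

\subsection{An index computation}
Call a Lipschitz map $\Xi:\overline\Omega\to\R\times\R^d$ \emph{admissible} if it has no zero and its first component is non-negative on $\partial\Omega$. By \eqref{eqn:coer}, $D+V+t\Gamma_\Xi$ is then invertible for large $t$. This is uniform for $V$ in a bounded set, and along homotopies of admissible maps with bounded Lipschitz constants. Therefore
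\[
\iota(\Xi):=\max\{j\in\Z:\lambda_j(V+t\Gamma_\Xi)<0\}\qquad(t\text{ large})
\]
does not depend on $V$ or $t$, and is invariant under such homotopies. Our normalization gives $\iota((1,0))=0$. Note that both $\Theta$ and $-\Theta$ are admissible.

\begin{lem}\label{lem:index}
There holds $\iota(-\Theta)\geq N$.
\end{lem}
\begin{proof}
\emph{Step 1. Reduction to a model.} Let $U$ be a union of disjoint small balls centered at the $p_l$, on which $X=x-p_l$. Pick a smooth function $\vartheta:\overline\Omega\to[0,\pi/2]$ equal to $0$ on $U$ and to $\pi/2$ near $\partial\Omega$. Define the smooth maps
\[
\Theta_0:=(\cos\vartheta,\sin\vartheta\,X/|X|),\qquad\Xi:=(|X|\sin\vartheta,-X\cos\vartheta).
\]
With $\delta:=\operatorname{dist}(\cdot,\partial\Omega)$, the maps $(1-s)\Theta+s\Theta_0+s(1-s)(\delta,0)$, $s\in[0,1]$, have no zero, and their first component vanishes on $\partial\Omega$. Hence $\iota(-\Theta)=\iota(-\Theta_0)$. The linear homotopy from $\Theta_0$ to $(1,0)$ is admissible, so $\iota(\Theta_0)=0$.

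The involution $\Gamma:=\Gamma_{\Theta_0}$ preserves $\dom(D)$, and it anticommutes with $\Gamma_\Xi$ because $\Theta_0\cdot\Xi=0$. For $\tau>0$, set
\[
H:=\tfrac12(D-\Gamma D\Gamma)+\tau\Gamma_\Xi=D-\tfrac12\Gamma M_{\Theta_0}+\tau\Gamma_\Xi.
\]
This is a bounded self-adjoint perturbation of $D$, and $H\Gamma=-\Gamma H$. On the component of $U$ containing $p_l$, we have $\Gamma=\beta$ and
\[
H=D-\tau(x-p_l)\cdot\rho,\qquad H^2=-\Delta+\tau^2|x-p_l|^2-\tau\sum_js_j.
\]

\medskip\noindent\emph{Step 2. The kernel of $H$.} Choose smooth real functions with $\chi^2+\eta^2=1$, $\chi\in C_0^\infty(U)$ and $\chi=1$ near the $p_l$. Below, $c$ and $C$ are positive constants independent of $\tau$. For $\psi\in\dom(D)$,
\[
\|H\psi\|^2=\|H(\chi\psi)\|^2+\|H(\eta\psi)\|^2-\int_\Omega(|\nabla\chi|^2+|\nabla\eta|^2)|\psi|^2dx.
\]
Assume that $\Gamma\psi=-\psi$. The harmonic oscillator is bounded below by $d\tau$, and $\sum_js_j\leq d-2$ on $\ker(\beta+1)$. Hence $\|H(\chi\psi)\|^2\geq2\tau\|\chi\psi\|^2$. On the support of $\eta$ we have $|\Xi|=|X|\geq c$, so \eqref{eqn:coer} gives $\|H(\eta\psi)\|\geq(c\tau-C)\|\eta\psi\|$ for large $\tau$. Thus, for large $\tau$,
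\begin{equation}\label{eqn:gap}
\|H\psi\|^2\geq\tau\|\psi\|^2\qquad\text{whenever }\Gamma\psi=-\psi.
\end{equation}

On the other hand, the differential expression of $H$ annihilates $e^{-\tau|x-p_l|^2/2}e_\emptyset$ on the $l$-th ball. Multiplying by $\chi$, we obtain $N$ functions $\phi_l$ with disjoint supports such that $\Gamma\phi_l=\phi_l$ and $\|H\phi_l\|=o(1)\|\phi_l\|$ as $\tau\to\infty$. Fix $\tau$ large. By the min-max principle, the restriction of $H^2$ to $\ker(\Gamma-1)$ has at least $N$ eigenvalues below $\tau$. They all vanish, since otherwise $H$ would map a corresponding eigenfunction to a function violating \eqref{eqn:gap}. Hence $\dim\ker H\geq N$, and $\Gamma=1$ on $\ker H$ by \eqref{eqn:gap}.

\medskip\noindent\emph{Step 3. Counting.} We have $(H+t\Gamma)^2=H^2+t^2$. So $H+t\Gamma$ is invertible on $(\ker H)^\perp$ for all $t\in\R$, and it equals $t$ on $\ker H$. As $t$ decreases from $+\infty$ to $-\infty$, exactly $\dim\ker H$ eigenvalues cross zero, all of them downwards. Therefore $\iota(-\Theta_0)=\iota(\Theta_0)+\dim\ker H\geq N$.
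\end{proof}

\subsection{Proof of the topological bound}
\begin{proof}[Proof of Proposition \ref{prop:top}]
Set $V:=m\beta+W$. Since $a=0$ on $\partial\Omega$ and $W\Gamma_\Theta\leq W$, Lemma \ref{lem:ipp} gives, for $\psi\in\dom(D)$,
\[
\re\langle(D+V)\psi,\Gamma_\Theta\psi\rangle\leq\int_\Omega\Big(\frac12|d\Theta|_1+ma+W\Big)|\psi|^2dx=E\|\psi\|^2.
\]
Hence $\|(D+V-t\Gamma_\Theta)\psi\|^2\geq(t^2-2tE)\|\psi\|^2$ for $t>0$. For large $t$, the eigenvalue $\lambda_N(V-t\Gamma_\Theta)$ is negative by Lemma \ref{lem:index}, so it is at most $-\sqrt{t^2-2tE}$. As $\Gamma_\Theta\leq1$, Lemma \ref{lem:enum} yields
\[
\lambda_N(V)\leq t+\lambda_N(V-t\Gamma_\Theta)\leq t-\sqrt{t^2-2tE}.
\]
The right-hand side tends to $E$ as $t\to\infty$.
\end{proof}

\section{Geometric upper bounds in terms of the inradius}\label{sec:inradius}
After a translation, we may assume that $B_R\subset\Omega$ with $R=r_i$. All the inequalities to be proved are equalities when $\Omega=B_R$. So we assume that $\Omega\neq B_R$, and then the open set $\Omega\setminus\overline{B_R}$ is not empty.

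\subsection{Comparison with the inscribed ball}
\begin{prop}\label{prop:comp}
There holds $E_1(\Omega,m)<\cE_{d-1}$. If $d=2$, then $E_k(\Omega,m)<\cE_{2k-1}$ for every $k\geq1$.
\end{prop}
Together with Lemma \ref{lem:ball}, this proves Theorem \ref{thm:two} and the first inequality of Theorem \ref{thm:dim}.

\begin{proof}
For the first claim, let $\kappa:=d-1$, $N:=1$, $X(x):=x$ and $\omega(x):=\hat x$.

For the second one, let $\kappa:=N:=2k-1$ and $\omega(z):=(z/|z|)^\kappa$. To construct $X$, take $\chi\in C_0^\infty(B_R,[0,1])$ equal to $1$ on $B_{R/2}$, and $0<\varepsilon<(R/2)^\kappa$. The zeros of $z^\kappa-\varepsilon\chi$ are the $\kappa$-th roots $p_l$ of $\varepsilon$. Near $p_l$ this function reads $(z-p_l)e^{h_l}$ with $h_l$ holomorphic. We obtain $X$ by multiplying it by the functions $e^{-\chi_lh_l}$, where the $\chi_l$ are cut-off functions with small supports, equal to $1$ near $p_l$. In both cases, $X/|X|=\omega$ outside $B_R$.

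Let $\theta$ be the angle of Lemma \ref{lem:profile} at the energy $E:=\cE_\kappa$, extended by $\pi/2$ for $r\geq R$. The map
\[
\Theta(x):=\big(\cos\theta(r),\ \sin\theta(r)\,\omega(x)\big)
\]
is Lipschitz and satisfies \eqref{eqn:hyp}. Its radial and angular derivatives are mutually orthogonal and $\theta'\geq0$, so $|d\Theta|_1=\theta'+\frac\kappa r\sin\theta$. By \eqref{eqn:prufer} and Lemma \ref{lem:profile},
\[
W=0\ \text{ in }B_R,\qquad W=\cE_\kappa-\frac\kappa{2r}>0\ \text{ in }\Omega\setminus\overline{B_R}.
\]
Lemma \ref{lem:enum} and Proposition \ref{prop:top} give $\lambda_N(m\beta)<\lambda_N(m\beta+W)\leq\cE_\kappa$, which is the claim.
\end{proof}

\subsection{A bound involving the volume and the perimeter}
The next lemma extends to all dimensions, for real test functions, one implication of the variational characterization \cite[Thm.~4]{ABLO}. We write $\langle\cdot,\cdot\rangle_\partial$ and $\|\cdot\|_\partial$ for the scalar product and the norm of $L^2(\partial\Omega)$.

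\begin{lem}\label{lem:test}
Let $E>0$ and $\varphi\in H^1(\Omega,\R)$ be such that
\[
q_E(\varphi):=\|\nabla\varphi\|^2-E^2\|\varphi\|^2+E\|\varphi\|_\partial^2<0.
\]
Then $E_1(\Omega)<E$.
\end{lem}
\begin{proof}
We may assume that $D$ is invertible. Let $\mathcal D$ be the differential expression $-\rmi\alpha\cdot\nabla$. Set $u:=\varphi e_\emptyset$, $g:=Eu+\mathcal Du$ and $\psi:=D^{-1}g$. Write $\psi=\psi_++\psi_-$ with $\beta\psi_\pm=\pm\psi_\pm$. Then $\mathcal D\psi_-=Eu$ and $\mathcal D\psi_+=\mathcal Du$ in $\Omega$, while $-\rmi(\alpha\cdot\nu)\psi_-=\psi_+$ on $\partial\Omega$. For $v\in H^1(\Omega,\cC)$, Green's formula reads
\[
E\langle u,v\rangle=\langle\psi_-,\mathcal Dv\rangle+\langle\psi_+,v\rangle_\partial.
\]
Using it with $v=u$ and with $v=\psi_+$, we find
\[
\re\langle\psi,g\rangle=2E\|u\|^2-2\re\langle\psi_+,u\rangle_\partial+\|\psi_+\|_\partial^2\geq2E\|u\|^2-\|u\|_\partial^2.
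\]
Since $\|g\|^2=E^2\|\varphi\|^2+\|\nabla\varphi\|^2$, the assumption gives $\|g\|^2<E\re\langle D^{-1}g,g\rangle$. Hence $\|D^{-1}\|>1/E$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:dim}]
By scaling, take $R=1$. Set
\[
E_0:=E_1(B_1),\qquad v:=\frac{|\Omega|}{|B_1|}>1,\qquad s:=\frac{|\partial\Omega|}{(v+d-1)|B_1|}.
\]
We must show that $E_1(\Omega)<sE_0$. If $s\geq1$, this follows from Proposition \ref{prop:comp}. Assume that $s<1$.

Let $(F,G)$ solve the equations \eqref{eqn:FG} with $m=0$, $\kappa=d-1$ and $E=E_0$, renormalized so that $F(1)=G(1)=1$. Integrating the derivatives of $r^{d-1}FG$ and $r^d(F^2+G^2)$, we get
\[
\int_0^1F^2r^{d-1}dr=1-\frac{d-2}{2E_0},\qquad\int_0^1G^2r^{d-1}dr=1-\frac d{2E_0}.
\]
In particular, $0<E_0-d/2\leq E_0-1$. Let $\varphi:=F(|x|)$ in $B_1$ and $\varphi:=1$ elsewhere. Since $F'=-E_0G$, we obtain
\[
\frac{q_{sE_0}(\varphi)}{s^2E_0|B_1|}=d\Big(E_0-\frac d2\Big)\Big(\frac1{s^2}-1\Big)-(E_0-1)(v-1).
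\]
The isoperimetric inequality gives $s\geq d\,v^{1-1/d}/(v+d-1)$. As $(v+d-1)/d<v\leq v^{2-2/d}$, it follows that $s^{-2}<(v+d-1)/d$, that is, $d(s^{-2}-1)<v-1$. Thus $q_{sE_0}(\varphi)<0$ and Lemma \ref{lem:test} applies.
\end{proof}

\section{About the eigenvalues of index at least four}\label{sec:false}
We show that a multiple eigenvalue of the disk prevents \eqref{eqn:indiv} from holding, and then we produce such eigenvalues by tuning the mass.

\begin{prop}\label{prop:cross}
Assume that $E>|m|$ is an eigenvalue of $D_m^\D$ in two sectors $\ell>\tilde\ell$. Let $k$ be the largest index with $E_k(\D,m)=E$. Then \eqref{eqn:indiv} fails for some convex domain.
\end{prop}
\begin{proof}
\emph{Step 1. The deformation.} Let $p:=\ell-\tilde\ell$ and $c\in[0,1)$. Consider
\[
h(z):=\frac{1+cz^p}{1-cz^p},\qquad f_\varepsilon(z):=z+\varepsilon zh(z),\qquad\Omega_\varepsilon:=f_\varepsilon(\D).
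\]
For small $\varepsilon>0$, the map $f_\varepsilon$ is conformal and $\Omega_\varepsilon$ is convex. As $\re h>0$ on $\overline\D$, we have $|f_\varepsilon|>1$ on $\partial\D$. So the inradius of $\Omega_\varepsilon$ is larger than $1$, and it tends to $1$ as $\varepsilon\to0$.

The operators \eqref{eqn:conf} with $w=|f_\varepsilon'|$ form an analytic family with constant domain. The derivatives at $\varepsilon=0$ of the branches issued from $E$ are the eigenvalues of the form
\[
Q(\Psi):=-\int_\D\dot w\,\langle(E-m\sigma_3)\Psi,\Psi\rangle dx,\qquad\dot w=1+2\sum_{n\geq1}c^n(np+1)r^{np}\cos(np\phi),
\]
on $\ker(D_m^\D-E)$. For $c=0$ the deformation is a dilation and $Q$ is negative definite. Hence $E_k(B_R,m)<E$ for $R$ slightly larger than $1$. It remains to find $c$ such that $Q$ takes a positive value, for then $E_k(\Omega_\varepsilon,m)>E$ when $\varepsilon>0$ is small.

\medskip\noindent\emph{Step 2. Computation of $Q$.} Write the eigenfunction of the sector $\ell$ as $(u(r)e^{\rmi\ell\phi},\rmi v(r)e^{\rmi(\ell+1)\phi})$, normalized by $u(1)=v(1)=1$. Then
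\[
u'=\frac\ell ru-(E+m)v,\qquad v'=-\frac{\ell+1}rv+(E-m)u.
\]
Define $\tilde u,\tilde v$ in the same way for $\tilde\ell$, and set $S:=(E-m)u\tilde u+(E+m)v\tilde v$. These equations give
\[
\frac d{dr}\Big(r^{p+2}S-(\ell+\tilde\ell+1)r^{p+1}v\tilde u\Big)=(p+1)r^{p+1}S.
\]
Consequently, $(p+1)\int_0^1r^{p+1}S\,dr=2E-\ell-\tilde\ell-1$. This identity also holds for two equal sectors, with $p=0$. The matrix of $Q$ on our two eigenfunctions is therefore
\[
-2\pi\begin{pmatrix}2E-2\ell-1&c\,(2E-\ell-\tilde\ell-1)\\c\,(2E-\ell-\tilde\ell-1)&2E-2\tilde\ell-1\end{pmatrix}.
\]
Its determinant tends to $-4\pi^2p^2$ as $c\to1$, so $Q$ takes a positive value for $c$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}]
Let $\ell:=k-2\geq2$. The function $J_{\ell+1}/J_\ell$ is positive and continuous on $[j_0,j_1]$, whereas $-J_0/J_1$ goes from $0$ to $+\infty$ on this interval. So they take a common value $\tau>0$ at some $\xi\in(j_0,j_1)$. Define $E$ and $m$ by
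\begin{equation}\label{eqn:tune}
E+m=\tau\xi,\qquad E-m=\xi/\tau.
\end{equation}
By \eqref{eqn:bessel}, $E$ is an eigenvalue of $D_m^\D$ in the sectors $\ell$ and $-1$. By Lemma \ref{lem:ball}, $E=\cE_{2\ell+1}=\cE_\star$, and the terms of $(E_j(\D,m))_{j\geq1}$ below $E$ are $\cE_1,\cE_3,\dots,\cE_{2\ell-1}$. Hence
\[
E_{k-1}(\D,m)=E_k(\D,m)=E<E_{k+1}(\D,m),
\]
and Proposition \ref{prop:cross} applies.
\end{proof}

\begin{rem}
Counterexamples also occur with positive masses. As above, for each $\ell\geq1$ there is $\xi\in(j_{\ell-1},j_\ell)$ at which $J_{\ell+2}/J_{\ell+1}$ and $-J_{\ell-1}/J_\ell$ take a common value $\tau>0$. With \eqref{eqn:tune}, $E$ is an eigenvalue in the sectors $\ell+1$ and $-\ell$. Setting $\sigma:=J_{\ell+1}(\xi)/J_\ell(\xi)$, the Bessel recurrence gives
\[
\tau=\sigma-\frac{2\ell}\xi=\frac{2\ell+2}\xi-\frac1\sigma.
\]
As $\ell\to\infty$ we have $\xi/\ell\to1$, so $\sigma\to2+\sqrt3$ and $\tau\to\sqrt3$. Thus $m=\frac\xi2(\tau-\tau^{-1})>0$ for large $\ell$.
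\end{rem}

\end{document}
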